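# Cohen subalgebras with large continuum, and without Cohen reals over L

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah and Zapletal proved it consistent with $2^{\aleph_0}=\aleph_2$ that the Cohen algebra $\mathbb C(\aleph_1)$ embeds into every complete Boolean algebra of uniform density $\aleph_1$. We show, without large cardinals, that the continuum can be any cardinal of cofinality greater than $\omega_1$, regular or singular. We also show that the embedding statement can hold when no real is Cohen over $L$. This answers two of their problems. The analogous statement for a successor cardinal $\kappa\ge\aleph_2$ is refuted in ZFC.

## 1. Introduction

Let $\mathbb C(\kappa)$ be the completion of $\mathrm{Fn}(\kappa,2)$. A Boolean algebra $B$ has *uniform density* $\kappa$ if, for every $b>0$, the least size of a dense subset of $B{\restriction}b$ is $\kappa$. All embeddings are complete. Consider the statement

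> **CE:** $\mathbb C(\aleph_1)$ embeds into every complete Boolean algebra of uniform density $\aleph_1$.

**Previous results.** Zapletal [Z] proved it consistent that every nontrivial forcing of size $\aleph_1$ adds a Cohen real. He also showed that $\mathrm{MA}_{\aleph_1}$ does not imply CE. Shelah and Zapletal [SZ] proved the following.

- CE is consistent with $2^{\aleph_0}=\aleph_2$, and follows from PFA.
- $\mathrm{MA}_{\aleph_1}$ implies CE for ccc algebras (Corollary 14).
- In ZFC, the analogue of CE for $\aleph_{\omega+1}$ fails (Theorem 41).

They asked whether CE implies $2^{\aleph_0}=\aleph_2$ (Problem 46), and whether it implies that there is a Cohen real over $L$ (Problem 47). I know of no earlier solution of either problem.

Asperó and Golshani [AG] have since obtained many consequences of PFA together with any regular value of the continuum above $\aleph_1$, using symmetric systems of models. CE is not among the applications they announce. Our method is different and also gives singular values.

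**Theorem A.** Assume GCH and let $\operatorname{cf}\kappa>\omega_1$. Some cofinality-preserving forcing extension satisfies CE, $\mathrm{MA}_{\aleph_1}$ and $2^{\aleph_0}=\kappa$.

Since $\mathrm{MA}_{\aleph_1}$ implies $2^{\aleph_0}=2^{\aleph_1}$, these are all the values compatible with $\mathrm{MA}_{\aleph_1}$.

**Theorem B.** Assume GCH. In some cofinality-preserving forcing extension, CE holds and the set of ground-model reals is not Lebesgue null. In particular, CE is consistent with "no real is Cohen over $L$".

The last theorem limits what can be done at higher densities.

**Theorem C (ZFC).**

1. Let $\kappa\ge\aleph_2$ be a successor cardinal, or let $\kappa\ge\beth_\omega$. There is a complete algebra of uniform density $\kappa$ into which $\mathbb C(\kappa)$ does not embed.
2. There is a $\sigma$-centered complete algebra into which $\mathbb C(\aleph_1)$ does not embed, of uniform density $\aleph_1$ if $\mathfrak b=\aleph_1$, and of uniform density $\aleph_2$ otherwise.

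## 2. Avoidable sets

A *base algebra* is a Boolean algebra of size $\aleph_1$ and uniform density $\aleph_1$. This notion is absolute between models with the same $\omega_1$. Every complete algebra of uniform density $\aleph_1$ is the completion of a base algebra.

Write $A^+=A\setminus\{0\}$. A set $D\subseteq A^+$ is

- *Noetherian* if every $p\in A^+$ lies below only finitely many members of $D$;
- *avoidable* ("almost avoidable" in [SZ]) if every $p\in A^+$ has a finite *trace* $t(p)\subseteq D$ such that $p\not\le\bigvee u$ for all finite $u\subseteq D\setminus t(p)$.

Both properties are preserved by subsets and finite changes. Each holds for $D$ if it holds for all countable subsets of $D$. For avoidability, this is because an element with no trace is covered by each of infinitely many pairwise disjoint finite subsets of $D$.

The following adapts [SZ, Lemma 3] so that random reals can be used in place of Cohen reals.

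**Lemma 1.** Let $A$ be a base algebra and $D\subseteq A^+$ a dense avoidable set. There are $\aleph_1$ dense open subsets of $2^D$, each of measure one, with the following property. In any outer model with the same $\omega_1$ in which they have a common point, $\mathbb C(\aleph_1)$ embeds into the completion of $A$.

*Proof.* Every nonzero element has uncountably many members of $D$ below it. By recursion, $D$ therefore contains $\aleph_1$ disjoint dense sets. Choose pairwise disjoint maximal antichains $A_\gamma\subseteq D$ for $\gamma<\omega_1$. Put
$$e(p)=\{\gamma:A_\gamma\cap t(p)\ne\emptyset\},$$
a finite set.

Fix $p\in A^+$ and a nonempty $k\in\mathrm{Fn}(\omega_1\setminus e(p),2)$. Call a tuple $(a_\gamma)\in\prod_{\gamma\in\operatorname{dom}k}A_\gamma$ *suitable* if $p\wedge\bigwedge a_\gamma\neq0$. The entries of finitely many suitable tuples do not cover $p$, so there is another suitable tuple all of whose entries are new. Choose infinitely many pairwise disjoint suitable tuples.

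Let $U_{p,k}$ be the set of $\chi\in2^D$ such that one of these tuples satisfies $\chi(a_\gamma)=k(\gamma)$ for all $\gamma\in\operatorname{dom}k$. This set is dense and open, and has measure one by independence.

Suppose $\chi$ lies in every $U_{p,k}$. In the completion of $A$, put
$$c_\gamma^i=\bigvee\{a\in A_\gamma:\chi(a)=i\},\qquad c_k=\bigwedge_{\gamma\in\operatorname{dom}k}c_\gamma^{k(\gamma)}.$$
Then $c_\gamma^0$ and $c_\gamma^1$ are complements, and $p\wedge c_k\ne0$ whenever $\operatorname{dom}k\cap e(p)=\emptyset$. Let $\Gamma=\omega_1\setminus e(1)$. On $\mathrm{Fn}(\Gamma,2)$, the map $k\mapsto c_k$ has nonzero values and preserves order and incompatibility.

Let $O\subseteq\mathrm{Fn}(\Gamma,2)$ be dense open and let $p\in A^+$. By finitely many extensions, find $k$ with domain disjoint from $e(p)$ such that $k\cup k'\in O$ for every $k':e(p)\cap\Gamma\to2$. As $p\wedge c_k\neq 0$, the element $p$ meets some $c_{k\cup k'}$. So the image of $O$ is predense, and the embedding is complete. ∎

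## 3. Proof of Theorem A

### 3.1 A sufficient principle

Let **ED** be the following statement: for any $\aleph_1$ functions from $\omega_1$ to $\omega_1$, some $g:\omega_1\to\omega_1$ agrees with each of them at only finitely many points.

**Lemma 2.** $\mathrm{MA}_{\aleph_1}$ and ED together imply CE.

*Proof.* Let $B$ be complete of uniform density $\aleph_1$. Embeddings into the algebras $B{\restriction}b$, for $b$ in a maximal antichain, combine diagonally into an embedding into $B$. So we may assume that $B$ is either ccc or nowhere ccc. The ccc case is [SZ, Corollary 14].

In the other case, take a dense base algebra $A\subseteq B$ with $A^+=\{a_\xi:\xi<\omega_1\}$. For each $\xi$, choose an antichain $\{d_{\xi,\eta}:\eta<\omega_1\}\subseteq A^+$ below $a_\xi$, and an ultrafilter $x_\xi$ on $A$ containing $a_\xi$. Let $f_\alpha(\xi)$ be the unique $\eta$ with $d_{\xi,\eta}\in x_\alpha$, or $0$ if there is none.

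Apply ED to the $f_\alpha$ to obtain $g$. The set $D=\{d_{\xi,g(\xi)}:\xi<\omega_1\}$ is dense. Each $D\cap x_\alpha$ is finite and is a trace of $a_\alpha$. So $D$ is avoidable, and $\mathrm{MA}_{\aleph_1}$ supplies the point required by Lemma 1. ∎

### 3.2 A ccc forcing for ED

We use a variant $\mathbb J$ of Jensen's fast club forcing. Conditions are pairs $(t,E)$, where the *stem* $t\subseteq\omega_1$ is countable and $E\subseteq\omega_1$ is club. Put $(t',E')\le(t,E)$ if $t'$ end-extends $t$, $t'\setminus t\subseteq E$, and $E'\subseteq E$.

Decreasing $\omega$-sequences have greatest lower bounds, and conditions with the same stem are compatible. The union $C$ of the generic stems is unbounded, and $C\setminus E$ is bounded for every ground-model club $E$.

Enumerate $C$ increasingly as $\langle\gamma_\nu:\nu<\omega_1\rangle$ and put $C_\xi=\{\gamma_{\omega\xi+n}:0<n<\omega\}$. These are successive infinite blocks, and $\min C_\xi>\xi$.

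For $F\subseteq\omega_1^{\omega_1}$, a set $u$ of pairs *avoids* $F$ if $\eta\neq f(\xi)$ for all $(\xi,\eta)\in u$ and $f\in F$. Given $\mathcal F\subseteq\omega_1^{\omega_1}$, let $Q(C,\mathcal F)$ consist of the pairs $(s,F)$ where $s$ is a finite function with $s(\xi)\in C_\xi$, and $F\subseteq\mathcal F$ is finite. Put $(s',F')\le(s,F)$ if $s'\supseteq s$, $F'\supseteq F$, and $s'\setminus s$ avoids $F$.

This poset adds a total function on $\omega_1$ that agrees only finitely often with each member of $\mathcal F$.

**Lemma 3.** Let $P$ be a ccc poset in a model $W$. Let $c$ be $\mathrm{Fn}(\omega_1,2)$-generic over $W$, let $C$ be $\mathbb J^{W[c]}$-generic over $W[c]$, and let $K$ be $P$-generic over $W[c][C]$. Put $\mathcal F=\omega_1^{\omega_1}\cap W[K]$. Then $Q(C,\mathcal F)$ is ccc in $W[c][C][K]$.

*Proof.* Write $\mathbb J$ for $\mathbb J^{W[c]}$. Cohen forcing and $\sigma$-closed forcing keep $P$ ccc, so $\omega_1$ is preserved. By the product lemma, the final model is a $\mathbb J$-extension of $W[c][K]$. Every club $E\in W[c][K]$ contains a club from $W[c]$, so $C\setminus E$ is bounded. In particular, each $f\in\mathcal F$ satisfies $f(\xi)\notin C_\xi$ for all large $\xi$.

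Suppose $\langle(s_\alpha,F_\alpha):\alpha<\omega_1\rangle$ is an antichain. The blocks $C_\xi$ are countable, so we may assume $s_\alpha=s\cup u_\alpha$, where the $u_\alpha$ have pairwise disjoint domains of a fixed size $n\geq1$. After thinning out, $\min\operatorname{dom}u_\alpha\ge\alpha$, and $u_\beta$ avoids $F_\alpha$ whenever $\alpha<\beta$. Incompatibility now gives
$$u_\alpha\text{ does not avoid }F_\beta\quad\text{whenever }\alpha<\beta.\tag{1}$$

Work in $W[c][K]$, and let $\tau\in\mathbb J$ force all this of names $\dot u_\alpha,\dot F_\alpha$. In $W$, choose a countable $M\prec H(\Theta)$, for a large regular $\Theta$, containing names for these objects. Put $N=M[c][K]$ and $\delta=M\cap\omega_1$. By the ccc, $N\cap\omega_1=\delta$ and $N\cap W[c]=M[c]$.

**Claim.** Let $F\subseteq\mathcal F$ be finite. Let $O_F$ be the set of $\sigma\in\mathbb J\cap N$ that force $\dot u_\alpha=u$ for some $\alpha<\delta$ and some $u$ avoiding $F$. Then $O_F$ is dense below $\tau$ in $\mathbb J\cap N$.

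Fix $\sigma\le\tau$ in $N$, and view finite functions as sequences of pairs in increasing order. Call a sequence $u$ of length $n$ *rich* if some extension of $\sigma$ forces $\dot u_\alpha=u$ for some $\alpha$. By downward recursion, call a shorter sequence $v$ rich if there is $\xi$ such that $v^\frown(\xi,\eta)$ is rich for uncountably many $\eta$.

We show that the empty sequence is rich. For each non-rich $v$ of length less than $n$ and each $\xi$, let $b(v,\xi)<\omega_1$ bound those $\eta$ for which $v^\frown(\xi,\eta)$ is rich. Let $E$ be the club of ordinals closed under $b$. In a generic extension below $\sigma$, take $\alpha$ so large that $u_\alpha=((\xi_l,\eta_l))_{l<n}$ has all $\eta_l\in E$. Both $\xi_l$ and all ordinals in the earlier pairs are below $\eta_l$. If the empty sequence were not rich, induction would show that no initial segment of $u_\alpha$ is rich. But $u_\alpha$ itself is rich.

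Now let $v\in N$ be rich and of length less than $n$. By elementarity there are $\xi<\delta$ and infinitely many $\eta<\delta$ such that $v^\frown(\xi,\eta)$ is rich. Choose one with $(\xi,\eta)$ avoiding $F$. After $n$ steps we obtain a rich $u\in N$ avoiding $F$. By elementarity, its richness is witnessed in $N$. This proves the Claim.

We finish by using a Cohen real to choose a filter on a countable model, an idea from Abraham [A]. Let $\pi$ be the transitive collapse of $N$, and let $\bar M$ be the collapse of $M$. Then
$$\pi[N]=\bar M[c{\restriction}\delta][\pi[K\cap M]].$$
So $\pi[N]$, and hence every set $\pi[O_F]$, belongs to $W[c{\restriction}\delta][K]$. The poset $\pi(\mathbb J)$ belongs to $W[c{\restriction}\delta]$ and is countable there.

The real $c{\restriction}[\delta,\delta+\omega)$ is Cohen over $W[c{\restriction}\delta][K]$. It therefore yields, *in $W[c]$*, a filter on $\pi(\mathbb J)$ that contains $\pi(\tau)$ and is generic over $W[c{\restriction}\delta][K]$. Since $\pi{\restriction}M[c]\in W[c]$, the preimage of this filter is a countable directed subset of $\mathbb J$ lying in $W[c]$. It thus has a lower bound $\tau^*\le\tau$.

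The condition $\tau^*$ extends a member of every $O_F$. Extending $\tau^*$ to decide $\dot F_\delta$ contradicts (1). ∎

### 3.3 The preparation

Assume GCH. Let $\langle\mathbb S_i:i\le\omega_2\rangle$ be the iteration which at stage $i$ forces first with $\mathrm{Fn}(\{i\}\times\omega_1,2)$ and then with $\mathbb J$ of the resulting model. Supports are finite on the Cohen coordinates and countable on the $\mathbb J$-coordinates. Let $V_i$ be the extension by $\mathbb S_i$. The analysis below is the usual one for iterations in the style of Mitchell [M].

**Lemma 4.** $\mathbb S_{\omega_2}$ preserves $\omega_1$, is $\aleph_2$-cc, and has a dense subset of size $\aleph_2$. Every ccc poset of $V_i$ remains ccc in $V_{\omega_2}$.

*Proof.* Write conditions as $(a,j)$. Here $a\in\mathrm{Fn}(\omega_2\times\omega_1,2)$, and $j$ is a countable partial function whose values are names for members of $\mathbb J$. Write $j'\le^*j$ for $(\emptyset,j')\le(\emptyset,j)$. Induction on coordinates gives two facts.

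(i) The order $\le^*$ is $\sigma$-closed. At each coordinate, take a name for the greatest lower bound, or for the trivial condition if the sequence there is not decreasing.

(ii) If $(a',j')\le(a,j)$, there is $j''\le^*j$ such that $(a',j'')$ is equivalent to $(a',j')$. Let $j''(i)$ name $j'(i)$ if $a'{\restriction}((i+1)\times\omega_1)$ is in the generic filter, and $j(i)$ otherwise. Missing coordinates are read as trivial.

Fix $j_0$ and a dense open set $O$. Using (i) and (ii), choose $\le^*$-decreasing $j_\nu$ and pairwise incompatible $a_\nu$ with $(a_\nu,j_{\nu+1})\in O$, until the $a_\nu$ form a maximal antichain. This happens at a countable stage.

Repeating this $\omega$ times, we see that any name for an $\omega$-sequence of ordinals becomes equal to a Cohen name after a $\le^*$-extension. The same holds for initial segments of the iteration. So $\omega_1$ is preserved, and every countable set of ordinals is covered by a countable set from $V$.

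Closing off in $\omega$ steps, we can $\le^*$-extend any $j$ to $j'$ such that, for every $i\in\operatorname{dom}j'$, the condition $(\emptyset,j'{\restriction}i)$ forces the stem of $j'(i)$ to equal an $\mathrm{Fn}((i+1)\times\omega_1,2)$-name. By CH there are only $\aleph_1$ such names for each $i$, up to equivalence.

Among $\aleph_2$ such conditions, the $\Delta$-system lemma gives two with compatible Cohen parts and the same stem names on their common coordinates. They are compatible, by intersecting the clubs. This proves the $\aleph_2$-cc. Counting nice names inductively gives a dense subset of size $\aleph_2$.

Finally, work in $V_i=V[G_i]$. The quotient consists of the conditions supported in $[i,\omega_2)$, with $p'\le p$ if $r^\frown p'\le r^\frown p$ for some $r\in G_i$. It satisfies (ii) as before. It also satisfies (i): cover the supports of a countable sequence by a countable set from $V$, and define the lower bound from an $\mathbb S_i$-name for the sequence.

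Suppose $(a,j_0)$ forces that $\langle\dot x_\nu:\nu<\omega_1\rangle$ is an antichain in $P\in V_i$. Choose $\le^*$-decreasing $j_\nu$, conditions $a_\nu\supseteq a$, and $x_\nu\in P$ such that $(a_\nu,j_{\nu+1})\Vdash\dot x_\nu=x_\nu$. Uncountably many $a_\nu$ are pairwise compatible. The corresponding $x_\nu$ form an uncountable antichain in $V_i$. ∎

### 3.4 The model

Let $\operatorname{cf}\kappa>\omega_1$. By GCH and Lemma 4, $\kappa^{\aleph_1}=\kappa$ in every $V_i$. Let $C^i\in V_{i+1}$ be the $\mathbb J$-generic set added at stage $i$.

In $V_{\omega_2}$ we define a finite support iteration $\langle P_i:i\le\omega_2\rangle$ of ccc posets, with $P_i\in V_i$ and $|P_i|\le\kappa$. All choices are made by names in $V$, so the iteration up to stage $i$ belongs to $V_i$. Let $K_i$ denote the $P_i$-generic filter. In $V_{i+1}$, put
$$P_{i+1}=P_i*\dot Q\bigl(C^i,\ \omega_1^{\omega_1}\cap V_i[K_i]\bigr)*\dot R_i .$$
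Here $R_i$ is the standard ccc poset of size $\kappa$ forcing $\mathrm{MA}_{\aleph_1}$ and $2^{\aleph_0}=\kappa$. It exists because $\kappa^{\aleph_1}=\kappa$.

By Lemma 3, $P_{i+1}$ is ccc in $V_{i+1}$. By Lemma 4, it is ccc in $V_{\omega_2}$. Finite support limits preserve the ccc. So $V_{\omega_2}[K_{\omega_2}]$ has the same cofinalities as $V$ and satisfies $2^{\aleph_0}=\kappa$.

A nice $P_{\omega_2}$-name for a subset of $\omega_1$ involves at most $\aleph_1$ conditions. By the $\aleph_2$-cc of $\mathbb S_{\omega_2}$, it is a $P_i$-name lying in $V_i$ for some $i<\omega_2$.

Hence any $\aleph_1$ functions from $\omega_1$ to $\omega_1$ lie in some $V_i[K_i]$, and the next iterand supplies a witness for ED. Likewise, a ccc poset on $\omega_1$ and $\aleph_1$ dense subsets of it lie in some $V_{i+1}[K_{i+1}]$. The poset is ccc there and $\mathrm{MA}_{\aleph_1}$ holds there, so the required filter exists.

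Thus ED and $\mathrm{MA}_{\aleph_1}$ hold. Lemma 2 gives CE, proving Theorem A. ∎

## 4. Proof of Theorem B

For each base algebra we first force a dense Noetherian set. With the help of a Laver real we then force a dense avoidable set. Random reals then give the embedding.

### 4.1 The P-ideal forcing

We recall Shelah's $\aleph_2$-p.i.c. A sufficient condition for it is the following. Let $M,N\prec H(\Theta)$ be countable and contain the poset, and let $\iota:M\to N$ be an isomorphism fixing the poset. Then every condition in $M$ has an $M$-generic extension forcing $\iota[\dot G\cap M]=\dot G\cap N$. Proper posets of size $\aleph_1$ have the $\aleph_2$-p.i.c.

Under GCH, a countable support iteration of length $\omega_2$ of proper $\aleph_2$-p.i.c. posets of size at most $\aleph_2$ is proper and $\aleph_2$-cc. It has a dense subset of size $\aleph_2$, and CH holds at all intermediate stages. See [Sh1, VIII.2], and [SZ, §3], where it is used in this form.

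Let $I$ be a *P-ideal* on $\omega_1$: an ideal of countable sets that contains the finite sets and is $\sigma$-directed under $\subseteq^*$. A set is *orthogonal* to $I$ if it has no infinite subset in $I$. It is *$I$-large* if it is not a countable union of orthogonal sets.

The next forcing is due to Abraham and Todorčević [AT, T2]. We include the proof because we need its generic set to meet every large set.

**Lemma 5 (CH).** There is a proper $\aleph_2$-p.i.c. poset $\mathbb A(I)$ of size at most $2^{\aleph_1}$ that adds no reals. If $\omega_1$ is $I$-large, it adds a set $E\subseteq\omega_1$ such that $[E]^{\le\omega}\subseteq I$ and $E$ has uncountable intersection with every ground-model $I$-large set.

*Proof.* "Cofinal" refers to $(I,\subseteq^*)$. A countable union of non-cofinal families is non-cofinal. For $H\subseteq I$ put $H[u]=\{X\in H:u\subseteq X\}$.

Conditions are pairs $p=(a_p,\mathcal H_p)$, where $a_p\in I$ and $\mathcal H_p$ is a countable collection of cofinal families. Put $q\le p$ if $a_q$ end-extends $a_p$, $\mathcal H_q\supseteq\mathcal H_p$, and $H[a_q\setminus a_p]\in\mathcal H_q$ for all $H\in\mathcal H_p$.

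For cofinal $H$, the set $Z_H=\{\beta:H[\{\beta\}]\text{ is not cofinal}\}$ is orthogonal. Indeed, suppose $z\subseteq Z_H$ is an infinite member of $I$. The members of $H$ meeting $z$ form a non-cofinal family. Yet they include the cofinally many members of $H$ that almost contain $z$.

So every large set contains arbitrarily large $\beta\notin\bigcup_{H\in\mathcal H_p}Z_H$. Any such $\beta$ above $a_p$ can be added to $a_p$. Once $\omega_1$ is preserved, $E=\bigcup_{p\in G}a_p$ is as required.

Let $M,N,\iota$ be as above, possibly with $M=N$. Choose $Y\in I$ almost containing every member of $I\cap M$.

**Claim.** If $p\in M$, $O\in M$ is dense, and $Y'$ is a cofinite subset of $Y$, then some $q\le p$ in $O\cap M$ has $a_q\setminus a_p\subseteq Y'$.

Suppose not. Let $H\in M$ be the family of $X\in I$ such that no $q\le p$ in $O$ has $a_q\setminus a_p\subseteq X$. For $X\in I\cap M$ we have $X\cap Y'\in M$, and so $X\cap Y'\in H$ by elementarity. Hence $H$ is cofinal, again by elementarity. Extend $(a_p,\mathcal H_p\cup\{H\})$ to $q\in O$. Then $H[a_q\setminus a_p]\neq\emptyset$, a contradiction. This proves the Claim.

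Below any condition in $M$, use the Claim to build a decreasing $M$-generic sequence $p_n=(a_n,\mathcal H_n)$ with $a_{n+1}\setminus a_n\subseteq Y_n$. The $Y_n$ are decreasing cofinite subsets of $Y$, chosen as follows. Note that $\iota(p_n)=(a_n,\iota(\mathcal H_n))$.

For each $m$ and each $H\in\mathcal H_m\cup\iota(\mathcal H_m)$, reserve a stage $n\ge m$. The family $H[a_n\setminus a_m]$ is cofinal, and cofinally many of its members almost contain $Y$. So we can choose $Y_n$ such that $H[(a_n\setminus a_m)\cup Y_n]$ is cofinal.

Then $a=\bigcup_n a_n\in I$, and all the families $H[a\setminus a_m]$ are cofinal. Take $a$ together with these families and the members of all $\mathcal H_m\cup\iota(\mathcal H_m)$. This is a condition below every $p_n$ and every $\iota(p_n)$. This proves properness and the p.i.c., and shows that no reals are added. ∎

### 4.2 Finding Noetherian sets

**Lemma 6.** Assume $\operatorname{cov}(\mathcal N)>\aleph_1$, and let $A$ be a base algebra. If $A^+=\bigcup_{n<\omega}P_n$, then some $P_n$ has an infinite Noetherian subset.

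The passage to compact families below follows an idea of Raghavan and Todorčević [RT] for directed sets. Step 3 adapts [SZ, Lemma 21].

*Proof.* Suppose not. We may assume that the $P_n$ increase. Every infinite sequence in $P_n$ has an infinite subsequence with a nonzero lower bound.

Fix a countable $z\subseteq A^+$, and put $X_p=\{d\in z:p\le d\}$ for $p\in A^+$.

**Step 1: there is a countable $Q\subseteq A^+$ such that every $X_p$ is contained in some $X_q$ with $q\in Q$.**

Work in the compact metrizable space $\mathcal P(z)=2^z$. Call a subset *thin* if it is covered by countably many of the closed sets $\mathcal P(X_p)$. Let $K_n$ be the closure of $\{X_p:p\in P_n\}$. It suffices to show that each $K_n$ is thin.

If $X_{p_k}\to X$ with $p_k\in P_n$, then some $p>0$ lies below infinitely many $p_k$, and so $X\subseteq X_p$. Thus the $\aleph_1$ sets $\mathcal P(X_p)$ cover $K_n$. It follows that

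$(*)$ every Borel probability measure on $K_n$ concentrates on a thin Borel set.

To see this, take a countable union of sets $\mathcal P(X_p)$ of maximal measure. Its complement in $K_n$ is covered by $\aleph_1$ null sets. So this complement is null, since $\operatorname{cov}(\mathcal N)>\aleph_1$.

Suppose $K_n$ is not thin. Removing its relatively open thin subsets leaves a nonempty compact set $K$ with no nonempty relatively open thin subset. In the compact space of probability measures on $K$, consider for $m\geq1$ the sets
$$\Phi_m=\{\nu:\ \exists Y\in K_m\ \ \nu(\mathcal P(Y))\ge1/m\}.$$
They are closed, because $K_m$ is compact and inclusion is a closed relation. By $(*)$ they cover the space.

By Baire's theorem, some $\Phi_m$ has an interior point $\nu_0$. So there is a finite partition of $K$ into nonempty clopen sets $U_l$ such that every measure agreeing with $\nu_0$ on the $U_l$ lies in $\Phi_m$. If each $U_l$ carried a probability measure $\nu_l\notin\Phi_m$, then $\sum_l\nu_0(U_l)\nu_l\notin\Phi_m$, which is impossible. Hence there is a piece $U$ such that every probability measure on $U$ lies in $\Phi_m$.

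For each finite $F\subseteq U$, von Neumann's minimax theorem now gives a probability measure $\lambda$ on $K_m$ such that
$$\lambda\{Y:X\subseteq Y\}\ge1/m\quad\text{for all }X\in F.$$
These are closed conditions on $\lambda$. By compactness, one $\lambda$ works for all $X\in U$. By $(*)$, it concentrates on some $\bigcup_k\mathcal P(X_{q_k})$. Then every $X\in U$ is contained in some $X_{q_k}$. So $U$ is thin, a contradiction.

**Step 2: if $z\subseteq P_n$, then finitely many sets $X_q$ cover $z$.**

Enumerate $Q$ as $\{q_k:k<\omega\}$. The sets $X_{q_k}$ cover $z$, since $d\in X_d$. If no finitely many of them do, choose $d_k\in z\setminus\bigcup_{l\le k}X_{q_l}$. Then $\{d_k:k<\omega\}$ is infinite and meets each $X_p$ in a finite set. So it is Noetherian, contrary to assumption.

**Step 3: the contradiction.**

We choose $d_\alpha\in A^+$ by recursion on $\alpha<\omega_1$. By Step 2, for each $n$ there is a finite $F_{\alpha,n}\subseteq A^+$ such that every $d_\beta\in P_n$ with $\beta<\alpha$ lies above a member of $F_{\alpha,n}$. No countable set is dense, so we can choose $d_\alpha$ above no member of $\bigcup_nF_{\alpha,n}$.

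There are $n,k,m$ and an uncountable set of $\alpha$ on which $d_\alpha\in P_n$, $F_{\alpha,n}=\{r_{\alpha,j}:j<k\}$, and all the nonzero elements $r_{\alpha,j}-d_\alpha$ lie in $P_m$. For $\beta<\alpha$ in this set, some $j$ satisfies $r_{\alpha,j}\le d_\beta$. For that $j$,
$$(r_{\alpha,j}-d_\alpha)\wedge(r_{\beta,j}-d_\beta)=0.$$
By Ramsey's theorem, $P_m$ contains an infinite antichain. Antichains are Noetherian, a contradiction. ∎

### 4.3 From Noetherian to avoidable

**Lemma 7.** Every uncountable subset of $\omega_1$ in a Laver extension contains an infinite ground-model set.

*Proof.* Let $T_0\Vdash$ "$\dot R\subseteq\omega_1$ is uncountable". A *pure* extension of a Laver tree is one with the same stem. Call $T$ *bounded* if only countably many $\gamma$ are forced into $\dot R$ by pure extensions of $T$. Pure extensions of bounded trees are bounded.

Suppose every $T\le T_0$ had a bounded pure extension. Pruning level by level would give $T^*\le T_0$ whose restriction to each node extending its stem is bounded. Every extension of $T^*$ is a pure extension of one of these restrictions. So $T^*$ would force $\dot R$ to be countable.

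Hence some $T\le T_0$ has no bounded pure extension. Identify the part of $T$ above its stem with $\omega^{<\omega}$. A function $S:\omega^{<\omega}\to[\omega]^\omega$ then determines a pure extension $T(S)$ with successor sets $S(\sigma)$.

Taking pseudo-intersections and then pure extensions, choose $S_\xi$ and strictly increasing $\gamma_\xi$, for $\xi<\omega_1$, such that

- $T(S_\xi)\Vdash\gamma_\xi\in\dot R$;
- $S_\xi(\sigma)\subseteq^*S_\eta(\sigma)$ for all $\eta<\xi$ and all $\sigma$.

The space $\mathcal P(\omega)^{\omega^{<\omega}}$ is second countable. So there is $\xi$ such that every neighbourhood of $S_\xi$ contains $S_\eta$ for infinitely many $\eta<\xi$.

List the nodes as $\langle\sigma_j:j<\omega\rangle$, each infinitely often. At step $j$, choose
$$n_j\in S_\xi(\sigma_j)\cap\bigcap_{l<j}S_{\eta_l}(\sigma_j)\quad\text{with }n_j>j.$$
Then choose a new $\eta_j<\xi$ such that $n_l\in S_{\eta_j}(\sigma_l)$ for all $l\le j$.

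Each set $S(\sigma)=\bigcap_jS_{\eta_j}(\sigma)$ is infinite, and $T(S)$ forces $\{\gamma_{\eta_j}:j<\omega\}\subseteq\dot R$. ∎

**Lemma 8.** Let $W\models\mathrm{CH}$, let $A\in W$ be a base algebra, and let $\ell$ be a Laver real over $W$. In $W[\ell]$ there is a P-ideal $J$ on $A^+$, consisting of avoidable sets, such that every uncountable Noetherian set from $W$ is $J$-large.

*Proof.* In $W$, list as $\langle z_\alpha:\alpha<\omega_1\rangle$ all injections $\omega\to A^+$ with Noetherian range. If there are none, the ideal of finite sets works.

Still in $W$, choose a $\subseteq^*$-increasing sequence of sets $B_\alpha\subseteq\omega$, for $\alpha<\omega_1$, with $B_\alpha\subseteq B_{\alpha+1}$ and $B_{\alpha+1}\setminus B_\alpha$ infinite. Define $h_\alpha:B_\alpha\to\omega_1$ as follows.

- Let $h_0$ be constantly $0$.
- Let $h_{\alpha+1}$ extend $h_\alpha$ with the constant value $\alpha$.
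- For limit $\delta$, fix a cofinal sequence $\langle\alpha_k\rangle$ in $\delta$. Put $h_\delta(n)=h_{\alpha_k}(n)$ for the least $k$ with $n\in B_{\alpha_k}$, or $0$ if there is none.

By induction, $h_\alpha\subseteq^*h_\beta$ for $\alpha<\beta$. In $W[\ell]$, put
$$X_\alpha=\{z_{h_\alpha(n)}(\ell(n)):n\in B_\alpha\}.$$
These sets are $\subseteq^*$-increasing, so together with the finite sets they generate a P-ideal $J$.

*Each $X_\alpha$ is avoidable.* Fix $p\in A^+$. For $n\in B_\alpha$ and $\sigma\in\omega^n$, consider the nonzero elements of the form $p-\bigvee u$, where
$$u\subseteq\{z_{h_\alpha(m)}(\sigma(m)):m\in B_\alpha\cap n\}.$$
There are finitely many of them, and $z_{h_\alpha(n)}$ is injective with Noetherian range. So there is $F(\sigma)\in\omega$ such that none of them lies below $z_{h_\alpha(n)}(k)$ for any $k\ge F(\sigma)$.

We can take $F\in W$. Pruning Laver trees shows that there is $n_0$ with $\ell(n)\ge F(\ell{\restriction}n)$ for all $n\ge n_0$ in $B_\alpha$. By induction, no finitely many terms of $X_\alpha$ with indices at least $n_0$ cover $p$. So the terms with smaller indices form a trace of $p$.

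*Largeness.* Let $S\in W$ be uncountable and Noetherian, and let $S=\bigcup_kR_k$ in $W[\ell]$. Some $R_k$ is uncountable. By Lemma 7 it contains the range of some $z_\alpha$. Since $\ell(n)\to\infty$, that range meets $X_{\alpha+1}$ in an infinite set. So $R_k$ is not orthogonal to $J$. ∎

### 4.4 Preserving outer measure

Let $\mathcal C$ be the set of sequences $f$ of clopen subsets of $2^\omega$ with $\mu(f(k))\le2^{-k}$. Write $f\sqsubseteq_nx$ if $x\notin f(k)$ for all $k\ge n$.

A proper poset *preserves* $\sqsubseteq^{\rm random}$ if the following holds. Let $N\prec H(\Theta)$ be countable and contain the poset, and let $x$ be random over $N$. Let $\dot f_1,\dots,\dot f_m\in N$ be names for members of $\mathcal C$. Let $\langle p_j\rangle\in N$ be decreasing, with $p_j\Vdash\dot f_l{\restriction}j=f_l{\restriction}j$ for all $l$. Then some $N$-generic $q\le p_0$ forces that $x$ is random over $N[\dot G]$, and that $f_l\sqsubseteq_nx$ implies $\dot f_l\sqsubseteq_nx$ for all $l,n$.

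Laver forcing has this property, and countable support iterations preserve it [BJ, §§6.1, 6.3, 7.3]. It implies that the ground-model reals remain non-null.

**Lemma 9.** The following posets preserve $\sqsubseteq^{\rm random}$: proper posets adding no reals, and the measure algebra of $2^{\omega_1}$.

*Proof.* In both cases every $N$-generic condition forces $x$ to be random over $N[\dot G]$. In the first case, $N[G]$ and $N$ have the same reals. In the second, apply Fubini's theorem to each name in $N$ for a null set; such a name depends on countably many coordinates.

Let $\dot U_j=\bigcup_{l}\bigcup_{k\ge j}\dot f_l(k)$, a set of measure at most $m2^{1-j}$. It suffices to find $j$ and an $N$-generic $q\le p_j$ forcing $x\notin\dot U_j$.

In the first case, choose in $N$ a sequence of conditions $p'_j\le p_j$ deciding $\dot U_j=U_j$. The null set $\bigcap_jU_j$ is coded in $N$, so $x\notin U_j$ for some $j$. Take an $N$-generic $q\le p'_j$.

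In the second case, Fubini's theorem shows that $Z_j=\{y:p_j\Vdash y\in\dot U_j\}$ is a Borel set of measure at most $m2^{1-j}$. As before, $x\notin Z_j$ for some $j$. So some $q\le p_j$ forces $x\notin\dot U_j$, and $q$ is $N$-generic by the ccc. ∎

### 4.5 The model

Assume GCH. Partition $\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$ into $\aleph_2$ stationary sets. We define a countable support iteration of length $\omega_2$, with intermediate models $V_\alpha$. By bookkeeping, assign one of the stationary sets to each nice name, arising at any stage, for a subset of $\omega_1$. Such subsets code the base algebras $A$ with $A^+=\omega_1$. The iterands are as follows.

- At stages congruent to $1$ modulo $4$, use Laver forcing.
- At stages congruent to $3$ modulo $4$, use the measure algebra of $2^{\omega_1}$.
- Suppose $\alpha$ is assigned to a name for a base algebra $A\in V_\alpha$. Let $I_A$ be the ideal of countable Noetherian sets, computed in $V_\alpha$. If it is a P-ideal, use $\mathbb A(I_A)$ at stage $\alpha$ and $\mathbb A(J)$ at stage $\alpha+2$. Here $J$ is given by Lemma 8 for $W=V_{\alpha+1}$.
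- At all other stages, use the trivial forcing.

By §4.1, cofinalities are preserved and CH holds in $V_\alpha$ for $\alpha<\omega_2$. By §4.4, $V\cap2^\omega$ is not null in $V_{\omega_2}$. A Cohen real over $V$ would make it null, so there is none. Every subset of $\omega_1$ appears at an intermediate stage, so the random reals give $\operatorname{cov}(\mathcal N)>\aleph_1$ in $V_{\omega_2}$.

Let $A\in V_{\omega_2}$ be a base algebra with $A^+=\omega_1$, say $A\in V_{\beta_0}$. By CH in $V_\beta$, for each $\beta<\omega_2$ there is $h(\beta)<\omega_2$ with the following property: if a countable subset of $\omega_1$ from $V_\beta$ has an infinite Noetherian subset in $V_{\omega_2}$, then it has one in $V_{h(\beta)}$.

The $\aleph_2$-cc preserves stationary subsets of $\omega_2$. So we can choose $\alpha>\beta_0$ that is closed under $h$ and assigned to a name for $A$. Since $\operatorname{cf}\alpha=\omega_1$, every countable sequence of ordinals in $V_\alpha$ appears at an earlier stage.

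*$I_A$ is a P-ideal in $V_\alpha$.* A sequence $\langle a_n\rangle$ from $I_A$ lies in some $V_\beta$ with $\beta_0\le\beta<\alpha$. We may assume its union is infinite, and enumerate it there as $\{d_k:k<\omega\}$. For $p\in A^+$, let $f_p(n)$ be the least bound on those $k$ with $p\le d_k\in a_n$. A Laver real $f\in V_\alpha$ dominates all the $f_p$. The set $\bigcup_n\{d_k\in a_n:k>f(n)\}$ is Noetherian and almost contains each $a_n$.

*For each $q\in A^+$, the set $(A{\restriction}q)^+$ is $I_A$-large in $V_\alpha$.* Suppose $R\in V_\alpha$ has an infinite Noetherian subset in $V_{\omega_2}$. Then so does some $R\cap\delta$ with $\delta<\omega_1$. This set appears before stage $\alpha$, so it has such a subset in $V_\alpha$. Therefore a countable cover of $(A{\restriction}q)^+$ by orthogonal sets in $V_\alpha$ would contradict Lemma 6 in $V_{\omega_2}$.

By Lemma 5, $V_{\alpha+1}$ contains a Noetherian set $E$ such that every $E\cap(A{\restriction}q)$ is uncountable. By Lemma 8, these intersections are $J$-large in $V_{\alpha+2}$.

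By Lemma 5 again, $V_{\alpha+3}$ contains a set $D$ that meets all of them and whose countable subsets are avoidable. So $D$ is dense and avoidable.

The measure algebra at stage $\alpha+3$ adds a point of $2^D$ lying in all the sets of Lemma 1. Hence $\mathbb C(\aleph_1)$ embeds into the completion of $A$ in $V_{\omega_2}$.

This proves CE. Taking $V=L$ gives the last assertion of Theorem B. ∎

## 5. Proof of Theorem C

Say that a poset has *calibre* $(\lambda,\omega)$ if every $\lambda$-sequence of conditions has infinitely many terms with a common lower bound. In that case $\mathbb C(\lambda)$ does not embed into its completion. Otherwise choose a condition below each free generator, and recall that any infinitely many generators have infimum $0$.

Our first construction is a variant of the one in [SZ, Theorem 41]. Let $\mu$ be infinite, let $\theta=\operatorname{cf}\mu$, and let $\kappa>\mu$ be regular. Suppose $\langle f_\alpha:\alpha<\kappa\rangle$ is a sequence of functions $\theta\to\mu$ that is strictly increasing modulo bounded sets. For $j<\theta$, put
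$$Z_{\alpha,j}=\{(i,\xi)\in\theta\times\mu:\ i<j\ \text{ or }\ \xi\le f_\alpha(i)\}.$$
These are proper subsets of $\theta\times\mu$, and they form a directed family.

Let $P$ consist of the pairs $(s,Z)$, where $s\in(\theta\times\mu)^{<\omega}$ and $Z$ is one of these sets. Put $(s',Z')\le(s,Z)$ if $s'\supseteq s$, $Z'\supseteq Z$, and the new entries of $s'$ lie outside $Z$.

*The completion of $P$ has uniform density $\kappa$.* We have $|P|=\kappa$. Take any condition, and any family of fewer than $\kappa$ conditions $(t,Y)$. By regularity of $\kappa$, the given condition has an extension $(s,Z)$ with $Z\not\subseteq Y$ for all these $Y$. Each $(t,Y)$ has an extension incompatible with $(s,Z)$: lengthen $t$ beyond the length of $s$, and append a point of $Z\setminus Y$. So the family is not dense below the given condition.

*If $\kappa\ge\aleph_2$, then among any $\aleph_1$ conditions with the same stem, infinitely many have a common lower bound.* Their second coordinates are contained in sets $Z_{\beta,j_\nu}$, for $\nu<\omega_1$, with a single $\beta<\kappa$. Infinitely many $j_\nu$ have a common bound below $\theta$.

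**Successor cardinals.** Let $\kappa=\mu^+\ge\aleph_2$. The sequence $\langle f_\alpha\rangle$ exists by diagonalization. For singular $\mu$, diagonalize in $\prod_{i<\theta}\mu_i^+$, where the infinite cardinals $\mu_i$ increase to $\mu$. There are only $\mu$ stems, so $P$ has calibre $(\kappa,\omega)$.

**Part 2.** Take $\mu=\omega$, so that $P$ is $\sigma$-centered. If $\mathfrak b>\aleph_1$, there is an increasing sequence of length $\kappa=\omega_2$. The resulting $P$ has calibre $(\aleph_1,\omega)$.

If $\mathfrak b=\aleph_1$, take an unbounded $<^*$-increasing $\omega_1$-sequence of increasing functions. By a theorem of Todorčević [T1], every uncountable subsequence has two terms $f_\alpha,f_\beta$ with $\alpha<\beta$ and $f_\alpha\le f_\beta$ everywhere. By $\omega_1\to(\omega_1,\omega+1)^2$, it therefore contains a pointwise chain of type $\omega+1$. Given $\aleph_1$ conditions, extend them and thin them out to the form $(s,Z_{\alpha_\nu,j})$ with the $\alpha_\nu$ increasing. Such a chain then shows that $P$ has calibre $(\aleph_1,\omega)$.

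**The case $\kappa\ge\beth_\omega$.** We use Shelah's revised GCH theorem [Sh2]. It gives an uncountable regular $\theta<\beth_\omega$ and a family of $\kappa$ members of $[\kappa]^\theta$ such that every member of $[\kappa]^\theta$ is covered by fewer than $\theta$ of them. Taking all their countably infinite subsets, we obtain $\kappa$ infinite countable sets such that every member of $[\kappa]^\theta$ contains one.

Closing off in $\omega$ steps, we find a set $P$ of $\kappa$ countable partial functions from $\kappa$ to $2$ with two properties:

- $P$ is closed under one-point extensions.
- Every pairwise compatible subfamily of $P$ of size $\theta$ has an infinite subfamily whose union lies in $P$.

Order $P$ by reverse inclusion. It is separative. It has uniform density $\kappa$, since fewer than $\kappa$ conditions leave some coordinate unused. By the $\Delta$-system lemma, any $(\theta^{\aleph_0})^+$ of these functions include $\theta$ pairwise compatible ones. As $(\theta^{\aleph_0})^+<\kappa$, the poset $P$ has calibre $(\kappa,\omega)$. ∎

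## 6. Remaining questions

These proofs do not decide whether CE is consistent with $\operatorname{cf}(2^{\aleph_0})=\omega_1$. Nor do they give a single model of CE with $2^{\aleph_0}>\aleph_2$ and no Cohen real over $L$. Theorem C(1) does not cover the uncountable limit cardinals below $\beth_\omega$.
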